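# An ω-REA set of minimal arithmetic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ω-REA operator that sends every set to a minimal cover of it in the arithmetic degrees. In particular, there is an ω-REA set of minimal arithmetic degree, as Gerdes conjectured, and the ω-REA arithmetic degrees are not dense. It also follows that every arithmetic degree at or above that of $\emptyset^{(\omega)}$ is a minimal cover, and that there is a maximal incomplete ω-REA arithmetic degree. The main tool is the rollback technique from Gerdes's construction of an ω-REA set forming a minimal pair with $\emptyset'$.

## 1. Introduction

Write $X\le_a Y$ if $X\le_T Y^{(n)}$ for some $n$. A set $A$ is an *arithmetic minimal cover* of $Z$ if $Z<_aA$ and no $X$ satisfies $Z<_aX<_aA$. An *ω-REA operator* [JS] is a map $J$ of the form
$$J(Z)^{[0]}=Z,\qquad J(Z)^{[i+1]}=W_{f(i)}^{J(Z)^{[\le i]}},$$
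where $f$ is computable. The sets $J(\emptyset)$ are the *ω-REA sets*. They play the role in the arithmetic degrees that the c.e. sets play in the Turing degrees, with $\emptyset^{(\omega)}$ in place of $\emptyset'$.

### Previous results

Sacks [Sa2] constructed a minimal arithmetic degree. Harrington constructed arithmetically incomparable ω-REA sets (see [HG]). M. Simpson [Si] extended Harrington's method, proving inversion theorems and constructing a minimal pair of ω-REA arithmetic degrees that join to $\emptyset^{(\omega)}$.

The c.e. Turing degrees are dense [Sa1], so none of them is minimal. Whether an ω-REA set can have minimal arithmetic degree has remained open. The best previous result is due to Gerdes [G2]: there is a $\Pi^0_2$ singleton of minimal arithmetic degree. Every ω-REA set is a $\Pi^0_2$ singleton, but not conversely. Gerdes states the ω-REA problem in [G2] and conjectures a positive answer.

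### New results

**Theorem 1.** There is an ω-REA operator $J$ such that, for every set $Z$:

1. $J(Z)\not\le_a Z$;
2. if $X\le_aJ(Z)$, then $X\le_aZ$ or $J(Z)\le_aX\oplus Z$;
3. $J(Z)^{(\omega)}\equiv_TZ^{(\omega)}$.

In particular, $J(Z)$ is an arithmetic minimal cover of $Z$.

**Corollary 2.**

- (a) There is an ω-REA set of minimal arithmetic degree. Hence the ω-REA arithmetic degrees are not dense.
- (b) Every set $C\ge_a\emptyset^{(\omega)}$ is an arithmetic minimal cover of some set.
- (c) $\emptyset^{(\omega)}$ is an arithmetic minimal cover of an ω-REA set.

*Proof.* For (a), take $Z=\emptyset$. The other parts use two known theorems, each valid for every ω-REA operator $J$.

- For every $C\ge_T\emptyset^{(\omega)}$ there is a set $Z$ with $J(Z)\equiv_TC$ (Jockusch and Shore [JS]).
- There is an ω-REA set $Z$ with $J(Z)\equiv_T\emptyset^{(\omega)}$ (Simpson [Si]; see also [HG, §1]).

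The first, applied to $C\oplus\emptyset^{(\omega)}$, gives (b). The second gives (c). ∎

The proof of Theorem 1 uses only textbook computability theory.

### Method and credit

The key idea comes from [G1]. There, enumerations into later columns of an ω-REA set are made conditional on a number staying out of an earlier column. Enumerating that number *rolls back* the construction and restores an earlier computation. One therefore needs to consider only computations that actually occur during the construction. Either a useful one occurs and can be recovered, or its absence satisfies the requirement.

Section 2 describes constructions with rollback abstractly. The resulting orders are like Montalbán's true-stage relations [M1], and Lemma 3(b) is a form of his condition (♣).

Section 3 iterates rollback so that a construction can ask arithmetic questions about its own future and move to a witness if there is one. This is in the spirit of Harrington's workers method and Montalbán's game metatheorem [M2].

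Section 4 contains the new combinatorial ingredient, which replaces splitting trees. For a given functional, either rollbacks can always be performed without changing its output, or we can reach outputs that later rollbacks never reproduce. In the first case the output is arithmetic. In the second it confines the set being built to a finitely branching tree.

Section 5 assembles infinitely many such steps by the recursion theorem, following Harrington's pulldown method [HG, Si].

Throughout, "uniformly" means that programs are obtained effectively from programs, independently of the oracle. The length of a string $\sigma$ is $\operatorname{lh}\sigma$.

## 2. Systems

We call natural numbers *nodes*. Suppose each node $x>0$ is given a *parent* $\pi(x)<x$ and a *level* $\ell(x)\ge1$. For $i\ge0$ put
$$p_i(x)=\begin{cases}x-1&\text{if } i<\ell(x),\\ \pi(x)&\text{if } i\ge\ell(x).\end{cases}$$

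Write $y\le_ix$ if $y$ is obtained from $x$ by applying $p_i$ zero or more times. Write $y\preceq x$, and call $y$ an *ancestor* of $x$, if $y$ is obtained from $x$ by applying $\pi$ zero or more times. These are tree orders with root $0$, and $\le_0$ is the usual order. The *depth* $|x|$ is the number of proper ancestors of $x$.

The pair $(\pi,\ell)$ is a **system** if, for all $x>0$,
$$\pi(x)\le_{\ell(x)}x-1\qquad\text{and}\qquad \ell(x)\le|\pi(x)|+1.\tag{S}$$

Informally, stage $x$ rolls the construction back to stage $\pi(x)$ by enumerating into column $\ell(x)$, and leaves earlier columns undisturbed. We call $x$ a *push* if $\pi(x)=x-1$ and $\ell(x)=1$.

**Lemma 3.** In any system:

- (a) $x\le_{i+1}y$ implies $x\le_iy$. Moreover, $x\preceq y$ if and only if $x\le_iy$ for all $i$.
- (b) If $x\le_iy\le_iw$ and $x\le_{i+1}w$, then $x\le_{i+1}y$.
- (c) If $i\ge1$, $x\le_iy$ and $|x|\ge i-1$, then $x$ and $y$ have a common ancestor of depth $i-1$.

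*Proof.* We always have $p_{i+1}(y)\le_{i+1}p_i(y)$. Indeed, the two nodes are equal unless $\ell(y)=i+1$, and in that case (S) applies. Consequently
$$x<_{i+1}y\ \Longrightarrow\ x\le_{i+1}p_i(y).\tag{1}$$

(a) The first statement follows from (1) by induction on $y$. The second follows because $\le_i$ agrees with $\preceq$ on $[0,y]$ for all large $i$.

(b) Use induction on $w$. If $y<w$, then $y\le_ip_i(w)$, and $x\le_{i+1}p_i(w)$ by (1).

(c) Use induction on $y$, for all $i$ at once. Suppose $x<y$. By induction, $x$ and $p_i(y)$ have a common ancestor of depth $i-1$. This suffices if $p_i(y)=\pi(y)$. Otherwise $p_i(y)=y-1$ and $i<\ell(y)$. By (S) and induction, $\pi(y)$ and $y-1$ have a common ancestor of depth $\ell(y)-1$, and hence one of depth $i-1$. ∎

Define the sets of *$i$-true nodes* by $T_0=\omega$ and
$$T_{i+1}=\{x\in T_i:\ x\le_{i+1}y\text{ for all }y\in T_i\text{ with }y\ge x\}.$$
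If the system is $Y$-computable, then $\omega\setminus T_{i+1}$ is uniformly c.e. in $Y\oplus T_i$. In particular, $T_i\le_TY^{(i)}$ uniformly.

**Lemma 4.**

- (a) If $x_0<_ix_1<_i\cdots$ is an infinite chain, then $T_i=\{x:\exists j\ (x\le_ix_j)\}$. In particular, $T_i$ is linearly ordered by $\le_i$ and closed under $\le_i$-predecessors.
- (b) If a $Y$-computable system has an infinite $\prec$-chain, then $(\omega,\preceq)$ has exactly one infinite branch $P$. Moreover, $P=\bigcap_iT_i$ and $Y\oplus P\equiv_TY\oplus\bigoplus_iT_i$.

*Proof.* (a) The case $i=0$ is clear. A $<_{i+1}$-chain is also a $<_i$-chain, so by induction it generates $T_i$. If $x\in T_{i+1}$, then $x\le_{i+1}x_j$ for every $x_j\ge x$.

Conversely, suppose $x\le_{i+1}x_j$, and let $y\in T_i$ with $y\ge x$. Then $x\le_iy\le_ix_{j'}$ for some $j'\ge j$. Lemma 3(b) gives $x\le_{i+1}y$.

(b) Let $P$ be any infinite branch. Given $x$, take $y\in P$ with $y\ge x$. By (a), $x\in T_i$ if and only if $x\le_iy$. Thus $Y\oplus P$ computes the $T_i$ uniformly. Also $P=\bigcap_iT_i$, which proves uniqueness. Finally, Lemma 3(c) shows that $x\in P$ if and only if $x\in T_{|x|+1}$. ∎

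We call $P$ the *branch* of the system.

## 3. Answering questions by rolling back

Fix the constant $c=11$. A system is *standard* if the nodes $1,\dots,c$ are pushes. Let $\mathcal A$ be a $Y$-computable standard system, and let $0\le i\le c$.

There are three kinds of **$i$-instruction**. For each, we specify when a node $x'$ is an **answer** to it at a node $x$.

- **push.** We require $x\prec x'$.
- **return$(z,l)$**, where $l>i$. It is *legal at $x$* if $z\le_lx$ and $l\le|z|+1$. If it is legal, we require $\pi(x')=z$, $\ell(x')=l$ and $x<_{l-1}x'$. An illegal return counts as a push.
- **query$(r,W)$**, where $r<i$ and $W$ is a $Y^{(r)}$-c.e. set, given by an index. We require $x<_ix'$. If $x'\in W$, the query *succeeds*. Otherwise it *fails*, and we further require that $x\prec x'$ and that no $w\in W\cap T_{r+1}$ satisfies $x'<_iw$.

An **$i$-strategy** is a total $Y^{(i)}$-computable function $\Sigma$ from finite sequences of nodes to $i$-instructions. A **run** of $\Sigma$ is an infinite sequence $x_0=c,x_1,\dots$ in which each $x_{j+1}$ answers $\Sigma(x_0,\dots,x_j)$ at $x_j$. A run is a $<_i$-chain, so all its nodes lie in $T_i$.

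**Lemma 5.** Let $i<c$. From an $(i+1)$-strategy $\Sigma$ one can uniformly obtain an $i$-strategy $\Sigma^-$ such that any $Y^{(i)}$-computable run of $\Sigma^-$ uniformly yields a $Y^{(i+1)}$-computable run of $\Sigma$.

*Proof.* Let $(K_s)$ be the standard $Y^{(i)}$-computable enumeration of $K=Y^{(i+1)}$.

At turn $s$, the strategy $\Sigma^-$ has received nodes $y_0,\dots,y_s$. It keeps a tentative list $x_0,\dots,x_m$, initially just $x_0=c$. For each $j<m$ it records an instruction $I_j$ and the oracle string used to compute it. Some indices $j<m$ are marked *pending*.

An index $j<m$ *requires attention* if either of the following holds.

- **(A)** Its recorded oracle string is not an initial segment of $K_s$.
- **(B)** It is pending, $I_j=\mathrm{query}(i,W)$, and some $w$ enumerated into $W$ within $s$ steps satisfies $x_{j+1}<_{i+1}w\le_{i+1}y_s$.

If some index requires attention, take the least such $j$.

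- If (A) holds, issue return$(x_j,i+1)$ and cut the list back to $x_0,\dots,x_j$. Discard the records and marks at indices $\ge j$.
- Otherwise, issue return$(w,i+1)$ for the least $w$ as in (B), and replace the list by $x_0,\dots,x_j,w$. Keep the record at $j$, unmark $j$, and discard later records and marks.

If no index requires attention, run the computation of $\Sigma(x_0,\dots,x_m)$ for $s$ steps with oracle $K_s$. If it does not produce an $(i+1)$-instruction, issue a push and keep the list. If it produces one, record it as $I_m$, issue the instruction in the following table, and append the answer $y_{s+1}$ to the list.

| $I_m$ | Instruction issued |
|---|---|
| a push, or a return illegal at $x_m$ | push |
| a return legal at $x_m$ | the same return |
| query$(r,W)$ with $r<i$ | query$(r,\{w\in W:x_m<_{i+1}w\})$ |
| query$(i,W)$ | push, and mark $m$ pending |

Each turn is a bounded computation, so $\Sigma^-$ is an $i$-strategy. Along any of its runs the following invariants hold:

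- $x_0<_{i+1}\cdots<_{i+1}x_m\preceq y_s$;
- if $j<m$ is pending, then $x_j\prec x_{j+1}$;
- if $j<m$ is not pending, then $x_{j+1}$ answers the $(i+1)$-instruction $I_j$ at $x_j$.

To check these, note that the target $z$ of a return in (A) or (B) satisfies $c\le_{i+1}z\le_{i+1}y_s$. Lemma 3(c) gives $|z|\ge i$. So the return is legal, and its answer is a child of the new last entry of the list. In (B), the node $w$ is a successful answer to $I_j$.

The cases in the table follow from $x_m\preceq y_s$. In particular, a return legal at $x_m$ is legal at $y_s$. If the query in the third row fails, then $x_m\prec y_{s+1}$ and $y_{s+1}\notin W$. Any $w\in W\cap T_{r+1}$ with $y_{s+1}<_{i+1}w$ would belong to the set actually queried, so there is no such $w$.

We next show, by induction on $j$, that $j$ requires attention only finitely often and that $I_j$ and $x_{j+1}$ reach final values, with $I_j=\Sigma(x_0,\dots,x_j)$. Go to a turn after which $x_0,\dots,x_j$ are final, no smaller index requires attention, and the true computation of $\Sigma(x_0,\dots,x_j)$ is always visible with oracle $K_s$. An existing record at $j$ is either correct about $K$ or is eventually discarded by (A). If there is no record, a correct one is made at once. A correct record is never discarded, and (B) applies to it at most once.

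The limit sequence $(x_j)$ is a $<_{i+1}$-chain. Suppose $j$ remains pending forever, with $I_j=\mathrm{query}(i,W)$. If some $w\in W\cap T_{i+1}$ satisfied $x_{j+1}<_{i+1}w$, then Lemma 4(a) and the first invariant would give $w\le_{i+1}y_s$ for all large $s$. Then $j$ would require attention at every large turn, which is impossible. So $x_{j+1}$ answers $I_j$ in this case too.

Thus $(x_j)$ is a run of $\Sigma$. By the limit lemma it is uniformly $Y^{(i+1)}$-computable. ∎

**Lemma 6.** Suppose we are given a $Y$-program intended to compute $\mathcal A$ and a $Y^{(c)}$-program intended to compute a $c$-strategy $\Sigma$. We can uniformly produce:

- a $Y$-computable standard system $\mathcal A^*$, which is total even if the given programs are not;
- a $Y^{(c)}$-program that computes a run of $\Sigma$, provided that $\mathcal A=\mathcal A^*$ and $\Sigma$ is a $c$-strategy.

*Proof.* Apply the program transformation of Lemma 5 a total of $c$ times, obtaining a $Y$-program $\Sigma_0$. Begin $\mathcal A^*$ with $c$ pushes, and keep a list $x_0,\dots,x_m$, initially just $x_0=c$.

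To define a node $x>c$, run $\Sigma_0(x_0,\dots,x_m)$ for $x$ steps. If it outputs a return$(z,l)$ that is legal at $x_m$ in the part of $\mathcal A^*$ already built, put $\pi(x)=z$ and $\ell(x)=l$. Otherwise make $x$ a push. Append $x$ to the list if the computation converged.

When $x$ is defined we have $x_m\preceq x-1$, so (S) holds. Under the proviso, $\Sigma_0$ is a $0$-strategy and the list is a $Y$-computable run of it. Applying Lemma 5 $c$ times gives the required run of $\Sigma$. ∎

The recursion theorem will provide $\mathcal A=\mathcal A^*$ in Section 5.

## 4. Handling one functional

Suppose we are given:

- a $Y$-computable standard system $\mathcal A$;
- a $Y^{(c)}$-computable system $\mathcal S$;
- a $Y$-computable map $\rho:\omega\to2^{<\omega}$ such that $x\preceq y$ in $\mathcal A$ implies $\rho(x)\subseteq\rho(y)$;
- a $Y^{(c)}$-computable set $F$.

The letters $\alpha,\beta,\gamma,\delta$ denote nodes of $\mathcal S$, and their parents, levels, depths and orders are those of $\mathcal S$. All other nodes, and the sets $T_i$, belong to $\mathcal A$.

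**Proposition 7.** One can uniformly find a $c$-strategy such that any $Y^{(c)}$-computable run of it uniformly yields a $Y^{(c)}$-computable map $h:\mathcal S\to\mathcal A$ with the following property.

- **(i)** $h(0)\ne0$; if $\alpha\prec\beta$, then $h(\alpha)\prec h(\beta)$; and distinct children of the same node have $\preceq$-incomparable images.

If $\mathcal S$ has a branch $Q$, then $\mathcal A$ has a branch $P$, and:

- **(ii)** $P$ is the set of ancestors of nodes in $h(Q)$, and $Q=h^{-1}(P)$;
- **(iii)** $P\ne F$;
- **(iv)** $(Y\oplus P)'\le_TY^{(c)}\oplus Q$, uniformly;
- **(v)** if $X=\bigcup_{x\in P}\rho(x)$ has infinite length, then $X\le_TY^{(c)}$ or $Q\le_aX\oplus Y$.

The proof occupies the rest of this section.

### 4.1. The queries

Let $\sigma_x$ be the characteristic string, of length $x+1$, of the set of ancestors of $x$. Thus $x\preceq y$ implies $\sigma_x\subseteq\sigma_y$.

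For $N>n\ge c$, define the following sets.

$$\begin{aligned}
D(d;x)&=\{w\succ x:\ \Phi_d^{Y\oplus\sigma_w}(d)\!\downarrow\},\\
L(d;x)&=\{w\succ x:\ \operatorname{lh}\rho(w)\ge d\},\\
C(u,n;x)&=\{t>_nx:\ u\preceq t,\ \ t\text{ has no ancestor in }(u,x],\ \ \rho(x)\subseteq\rho(t)\},\\
E(b,u,n,N;x)&=\{m>_Nx:\ b\preceq m,\ \ \rho(x)\subseteq\rho(m),\ \ C(u,n;m)\cap T_1=\emptyset\},\\
G(b,n,N;x)&=\{v:\ \exists u\ [\,x\preceq u\prec v\text{ and }E(b,u,n,N;v)\cap T_3=\emptyset\,]\},\\
B(n,N;x)&=\{u\succ x:\ G(x,n,N;u)\cap T_5=\emptyset\},\\
H(n;x)&=\{b\succ x:\ \exists N>n\ [\,B(n,N;b)\cap T_7=\emptyset\,]\},\\
R(x)&=\{a\succ x:\ \exists n\ge c\ [\,H(n;a)\cap T_9=\emptyset\,]\}.
\end{aligned}$$

Here $(u,x]$ is an interval of natural numbers. Informally, a node of $C$ *copies* the output $\rho(x)$ while branching off afresh at $u$. A node of $E$ *escapes*: its output cannot be copied in this way. The set $G$ supplies pairs $u\prec v$ from which there is no escape. The sets $B$, $H$ and $R$ determine whether such pairs remain available.

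Assign *order* $0$ to $D,L,C$, and orders $2,4,6,8,10$ to $E,G,B,H,R$ respectively. If $W$ is $Y^{(r)}$-c.e., then $Y^{(r+2)}$ uniformly decides whether $W\cap T_{r+1}$ is empty. Hence each set of order $r$ is uniformly $Y^{(r)}$-c.e.

Fix all parameters except the last, and call the resulting family $W(x)$. Every member $w$ of $W(x)$ satisfies $x<_cw$. Also,
$$x\preceq x'\ \Longrightarrow\ W(x')\subseteq W(x).$$
This is immediate except for $B$. For $B$, note that $E(x',u,n,N;v)\subseteq E(x,u,n,N;v)$ for all $u,v$. Therefore $G(x,n,N;u)\subseteq G(x',n,N;u)$ for all $u$, and so $B(n,N;x')\subseteq B(n,N;x)$.

To *ask for $W$* at the current node $x$ means to issue query$(r,W(x))$, where $r$ is the order of $W$. We omit the last argument when describing such queries. The preceding observations give the following principle.

> **Failure principle.** If a request for $W$ at $x$ fails, then its answer $x'$ satisfies $x\prec x'$, $\ x'\in T_c$, and $W(x')\cap T_{r+1}=\emptyset$.

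Recall that $T_c\subseteq T_j$ for all $j\le 11$. Note also that, for every family except $C$ and $E$, the answer at $x$ is a proper descendant of $x$ whether or not the request succeeds.

### 4.2. Opening moves

At the initial node $c$, issue a push, and let $x$ be the answer. If $x\in F$, also issue the legal instruction return$(c,c+1)$. Let $x^*$ be the node now reached.

If $x\notin F$, then $x^*=x$. If $x\in F$, then $x^*$ is $\preceq$-incomparable with $x$. In both cases, any branch through $x^*$ differs from $F$ at $x$.

Now ask for $R$, and let $a\succ x^*$ be the answer. The rest of the strategy depends on whether this request succeeds. In either case it proceeds in steps $\alpha=0,1,2,\dots$, defining $h(\alpha)$ at step $\alpha$.

### 4.3. Case I: the request for $R$ succeeds

Find $n\ge c$ with $H(n;a)\cap T_9=\emptyset$. The failure principle gives two guarantees.

**(I.1)** *For $N>n$, a request for $B(n,N)$ at a node $b\succeq a$ succeeds.* Otherwise its answer would lie in $H(n;a)\cap T_9$.

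**(I.2)** *If $u\in B(n,N;b)$, a request for $E(b,u,n,N)$ at a node $v\succeq u$ succeeds.* Otherwise its answer would lie in $G(b,n,N;u)\cap T_5$.

Put $N_\alpha=n+|\alpha|+1$. Step $\alpha$ will end at a node $u_\alpha\in B(n,N_\alpha;h(\alpha))$.

**Step $0$.** Push $n$ times. Ask for $D(0)$ and call the answer $h(0)$. Ask for $B(n,N_0)$ and call the answer $u_0$.

**Step $\alpha>0$.** Let $\beta=\pi(\alpha)$ and $l=\ell(\alpha)$. By (S), $n+l\le N_\beta$.

1. Issue return$(u_\beta,n+l)$ and call the answer $t_\alpha$.
2. Ask for $L(\alpha)$ and call the answer $v_\alpha$. Say that $\alpha$ is *long* if this succeeds.
3. If $\alpha$ is long, ask for $E(h(\beta),u_\beta,n,N_\beta)$ and call the answer $m_\alpha$. Otherwise put $m_\alpha=v_\alpha$.
4. Ask for $D(|\alpha|)$ and call the answer $h(\alpha)$.
5. Ask for $B(n,N_\alpha)$ and call the answer $u_\alpha$.

Provided the return is legal, (I.2) and (I.1) show that the requests in 3 and 5 succeed, and we have
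$$u_{\alpha-1}\le_{n+l-1}t_\alpha,\qquad u_\beta\prec t_\alpha\prec v_\alpha\le_{N_\beta}m_\alpha\prec h(\alpha)\prec u_\alpha,\qquad h(\beta)\preceq m_\alpha.\tag{2}$$
In particular, $h$ preserves $\prec$, and $|h(\alpha)|\ge n+|\alpha|$.

**The return is legal.** Assume (2) for the steps before $\alpha$. First, $n+l\le n+|\beta|+1\le|u_\beta|+1$.

Next, let $0<\delta<\alpha$ and $\gamma=p_l(\delta)$. We claim that
$$h(\gamma)\le_{n+l}h(\delta),\qquad\text{and if }l\le|\gamma|+1\text{, then }u_\gamma\le_{n+l}h(\delta).\tag{3}$$
If $l<\ell(\delta)$, then $\gamma=\delta-1$, and (2) gives $h(\gamma)\prec u_\gamma\le_{n+l}t_\delta\le_{n+l}h(\delta)$. Otherwise $\gamma=\pi(\delta)$, and (2) gives $h(\gamma)\prec h(\delta)$ and $u_\gamma\le_{N_\gamma}h(\delta)$. This proves (3).

By (S), $\beta\le_l\alpha-1$ and $l\le|\beta|+1$. If $\beta<\alpha-1$, apply (3) along the $p_l$-chain from $\beta$ to $\alpha-1$. This gives
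$$u_\beta\le_{n+l}h(\alpha-1)\prec u_{\alpha-1}.$$
If $\beta=\alpha-1$, then $u_\beta\le_{n+l}u_{\alpha-1}$ trivially. So the return is legal.

**Siblings have incomparable images.** Let $\alpha'<\alpha$ be children of $\beta$. Then
$$u_\beta<m_{\alpha'}<h(\alpha')<t_\alpha.\tag{4}$$
We have $p_{N_\beta}(t_\alpha)=u_\beta$ and $t_\alpha\le_{N_\beta}h(\alpha)$. So the chain of $\le_{N_\beta}$-predecessors of $h(\alpha)$ omits $h(\alpha')$, and hence $h(\alpha')\not\preceq h(\alpha)$. This proves (i).

**Proof of (v).** Suppose $\mathcal S$ has a branch $Q$. By (i) and Lemma 4, $\mathcal A$ has a branch $P\supseteq h(Q)$. Suppose $X$ has infinite length.

Let $U$ be the subtree of $\mathcal S$ consisting of those $\alpha$ such that every $\gamma$ with $0\prec\gamma\preceq\alpha$ satisfies
$$\gamma\text{ is long},\qquad h(\gamma)\in T_n,\qquad \rho(h(\gamma))\subseteq X.$$
Then $U\le_TX\oplus Y^{(n)}$.

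We have $Q\subseteq U$. The second and third conditions hold on $Q$ because $h(Q)\subseteq P$. If a nonzero $\gamma\in Q$ were not long, the failure principle would give $L(\gamma;v_\gamma)\cap T_1=\emptyset$. Since $v_\gamma\in P\subseteq T_1$, the sequence $X$ would then have finite length.

We claim that $U$ is finitely branching. Let $\alpha'<\alpha$ be children of $\beta$ that both lie in $U$. By (2) and Lemma 4(a), both $m_{\alpha'}$ and $v_\alpha$ lie in $T_n$. Therefore
$$m_{\alpha'}<_nv_\alpha.$$
Also $u_\beta\prec v_\alpha$ and $v_\alpha\in T_1$. Since $t_\alpha\prec v_\alpha$ and $\pi(t_\alpha)=u_\beta$, (4) shows that $v_\alpha$ has no ancestor in $(u_\beta,m_{\alpha'}]$.

On the other hand, $\alpha'$ is long, so the choice of $m_{\alpha'}$ gives
$$C(u_\beta,n;m_{\alpha'})\cap T_1=\emptyset.$$
The node $v_\alpha$ meets every condition for membership in this set except possibly the one on outputs. Hence $\rho(m_{\alpha'})\not\subseteq\rho(v_\alpha)$. Both strings are initial segments of $X$, so
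$$\alpha\le\operatorname{lh}\rho(v_\alpha)<\operatorname{lh}\rho(m_{\alpha'}).$$
Thus the least child of $\beta$ in $U$ gives a bound on all the others, proving the claim.

The only infinite branch of $U$ is $Q$. By König's lemma, $Q$ is the set of nodes with infinitely many descendants in $U$. Hence $Q\le_aX\oplus Y$.

### 4.4. Case II: the request for $R$ fails

Now $R(a)\cap T_{11}=\emptyset$. The failure principle gives three guarantees.

**(II.1)** *For $n\ge c$, a request for $H(n)$ at a node $x\succeq a$ succeeds.* Otherwise its answer would lie in $R(a)\cap T_{11}$.

**(II.2)** *If $B(n,N;b)\cap T_7=\emptyset$, a request for $G(b,n,N)$ at a node $x\succeq b$ succeeds.* Otherwise its answer would lie in $B(n,N;b)\cap T_7$.

**(II.3)** *If $E(b,u,n,N;v)\cap T_3=\emptyset$, a request for $C(u,n)$ succeeds at any node $x$ with $v\le_Nx$, $b\preceq x$ and $\rho(v)\subseteq\rho(x)$.* Otherwise its answer would lie in $E(b,u,n,N;v)\cap T_3$.

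Along with $h(\alpha)$ we choose numbers $n_\alpha<N_\alpha$ such that
$$n_0=c,\qquad n_\alpha=N_{\pi(\alpha)}\ \ (\alpha>0),\qquad B(n_\alpha,N_\alpha;h(\alpha))\cap T_7=\emptyset.\tag{5}$$
In particular, $\gamma\prec\gamma'$ implies $N_\gamma\le n_{\gamma'}$.

For $1\le i\le|\beta|+1$, let $\beta[i]$ be the ancestor of $\beta$ of depth $i-1$. An *$i$-pair for $\beta$* is a pair $(u,v)$ such that, for $\gamma=\beta[i]$,
$$h(\beta)\preceq u\prec v\qquad\text{and}\qquad E(h(\gamma),u,n_\gamma,N_\gamma;v)\cap T_3=\emptyset.$$

To **stock $\beta$**, starting at a node $\succeq h(\beta)$, ask for $G(h(\gamma),n_\gamma,N_\gamma)$ for each $\gamma\preceq\beta$ in turn. These requests succeed by (5) and (II.2). For each answer $v$, find a witness $u$ to its membership in the queried set, and store $(u,v)$ for $\beta$. This stores an $i$-pair for $\beta$ for each $i$ with $1\le i\le|\beta|+1$. Stocking only moves upward in $\prec$.

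Step $\alpha$ will end at a node called $q_\alpha$.

**Step $\alpha$.** If $\alpha=0$, perform only 3–5 below. Otherwise let $\beta=\pi(\alpha)$, $l=\ell(\alpha)$ and $\gamma=\beta[l]$. The node $\gamma$ exists by (S).

1. Choose a stored $l$-pair $(u,v)$ for $\beta$ with $v\le_{N_\gamma}q_{\alpha-1}$. Ask for $C(u,n_\gamma)$ and call the answer $t_\alpha$.
2. Stock $\beta$.
3. Ask for $D(|\alpha|)$.
4. Ask for $H(n_\alpha)$ and call the answer $h(\alpha)$. Find $N_\alpha$ as in (5).
5. Stock $\alpha$.

Suppose the pair in 1 exists and the request there succeeds. Then the request in 4 succeeds by (II.1), and
$$q_{\alpha-1}\le_{n_\gamma}t_\alpha,\qquad h(\beta)\preceq u\preceq t_\alpha\prec h(\alpha)\prec q_\alpha.\tag{6}$$
So $h$ preserves $\prec$. Moreover, every move after $a$ either goes to a descendant or is a successful request for $C$. Hence
$$\text{from }a\text{ onward, the strings }\rho(x)\text{ are }\subseteq\text{-increasing along the run.}\tag{7}$$

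**Instruction 1 can be carried out and succeeds.** Assume this for the earlier steps. Let
$$\beta=\delta_0<\delta_1<\dots<\delta_s=\alpha-1$$
be the chain with $\delta_{j-1}=p_l(\delta_j)$. By Lemma 3(c), $\delta_j[l]=\gamma$ for every $j$. We claim that, for $1\le j\le s$, some stored $l$-pair $(u',v')$ for $\delta_{j-1}$ satisfies
$$h(\delta_{j-1})\prec v'\le_{N_\gamma}h(\delta_j).\tag{8}$$

If $\delta_{j-1}=\pi(\delta_j)$, take the pair stored by instruction 2 of step $\delta_j$. It satisfies $v'\prec h(\delta_j)$.

Otherwise $\delta_{j-1}=\delta_j-1$ and $l'=\ell(\delta_j)>l$. The node $\gamma'=\pi(\delta_j)[l']$ is an ancestor of $\delta_j$ that is deeper than $\gamma$. So $\gamma\prec\gamma'$, and $N_\gamma\le n_{\gamma'}$. By (6), $q_{\delta_{j-1}}\le_{N_\gamma}h(\delta_j)$. Take the pair stored by instruction 5 of step $\delta_{j-1}$, which satisfies $v'\preceq q_{\delta_{j-1}}$. This proves (8).

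If $s>0$, chaining (8) gives a stored $l$-pair $(u,v)$ for $\beta$ with $v\le_{N_\gamma}h(\alpha-1)\prec q_{\alpha-1}$. If $s=0$, use the pair stored at the end of step $\beta$. So a suitable pair exists.

For any such pair, $\rho(v)\subseteq\rho(q_{\alpha-1})$ by (7). Also $h(\gamma)\preceq q_{\alpha-1}$, because $\gamma\preceq\alpha-1$. Thus the request for $C$ succeeds by (II.3).

**Siblings have incomparable images.** Fix $\beta$. We show by induction along the run that no stored pair $(u,v)$ for $\beta$ has $h(\alpha')\preceq u$ for a child $\alpha'$ of $\beta$. This holds for the pairs stored at step $\beta$, since they precede all such images.

Let $\alpha$ be a child of $\beta$, let $(u,v)$ be the pair used at step $\alpha$, and let $\alpha'<\alpha$ be another child. By the definition of $C$, every ancestor of $t_\alpha$ that is at most $q_{\alpha-1}$ is an ancestor of $u$. Since $h(\alpha')\le q_{\alpha-1}$, the induction hypothesis gives $h(\alpha')\not\preceq t_\alpha$. As $h(\alpha')<t_\alpha$, the node $h(\alpha')$ is not an ancestor of any descendant of $t_\alpha$.

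The new pairs $(u',v')$ for $\beta$ satisfy $t_\alpha\preceq u'<h(\alpha)$, so the induction continues. The same argument shows that $h(\alpha')\not\preceq h(\alpha)$. This proves (i).

**Proof of (v).** If $\mathcal S$ has a branch $Q$, then $h(Q)$ is cofinal in the branch $P$ of $\mathcal A$. By (7),
$$X=\bigcup_{\alpha\in Q}\rho(h(\alpha))=\bigcup_{\alpha\in\omega}\rho(h(\alpha)).$$
So if $X$ has infinite length, then $X\le_TY^{(c)}$.

### 4.5. Completing the proof of Proposition 7

The procedure above is uniformly $Y^{(c)}$-computable. Indeed, $Y^{(c)}$ decides membership in each queried set, and the searches for $n$, $N$ and $u$ terminate whenever the corresponding request has succeeded.

A strategy must also be defined on finite sequences that are not initial segments of runs. Given any finite sequence, simulate the procedure along it. Check every condition on answers except the clause about $W\cap T_{r+1}$. Output a push if a check fails, if a request asserted above to succeed fails, or if no suitable stored pair exists. This defines a total strategy, and we have shown that these exceptions never occur along a run.

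Parts (i) and (v) have been proved. Suppose $\mathcal S$ has a branch $Q$.

**(ii)** By (i) and Lemma 4, the ancestors of nodes in $h(Q)$ form the unique branch $P$. If $\alpha\notin Q$, some ancestor of $\alpha$ is a sibling of, and distinct from, a node of $Q$. By (i), $h(\alpha)\notin P$.

**(iii)** We have $x^*\prec h(0)\in P$, so $P\ne F$ by §4.2.

**(iv)** Given $d$, find the node $\alpha\in Q$ of depth $d$. Let $x'$ be the answer to the request for $D(d)$ at step $\alpha$. Then $x'\preceq h(\alpha)$, so $x'\in P$. If the request succeeded, then $\Phi_d^{Y\oplus P}(d)$ converges. If it failed, then $D(d;x')\cap T_1=\emptyset$, and since $P\subseteq T_1$ the computation diverges. ∎

## 5. Proof of Theorem 1

Put $Z_k=Z^{(ck)}$, so that $Z_{k+1}=Z_k^{(c)}$. Fix a computable list $(e_k,j_k)_{k\in\omega}$ of all pairs of natural numbers, with $j_k\le k$.

Let $\Phi_e[Y\oplus\sigma]$ be the longest binary string of length at most $\operatorname{lh}\sigma$ whose bits are each computed by $\Phi_e^{Y\oplus\sigma}$ within $\operatorname{lh}\sigma$ steps.

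We construct uniformly $Z_k$-computable standard systems $\mathcal A_k$ and uniformly $Z_{k+1}$-computable maps $h_k:\mathcal A_{k+1}\to\mathcal A_k$. For $j\le k$ write
$$g_{j,k}=h_j\circ\cdots\circ h_{k-1}:\mathcal A_k\to\mathcal A_j,$$
with $g_{k,k}$ the identity. The map $h_k$ will come from Proposition 7 applied to
$$Y=Z_k,\qquad \mathcal A=\mathcal A_k,\qquad \mathcal S=\mathcal A_{k+1},$$
$$\rho_k(x)=\Phi_{e_k}\big[Z_{j_k}\oplus\sigma_{g_{j_k,k}(x)}\big],\qquad F_k=\big\{x:\ g_{0,k}(x)\in W_{e_k}^{Z_{j_k}}\big\}.$$
The string $\sigma_{g_{j_k,k}(x)}$ is computed in $\mathcal A_{j_k}$.

### The fixed point

Let $p$ be any index, and regard $\Phi_p^{Z_k}(k,\cdot)$ as a possibly partial description of $\mathcal A_k$. By recursion on $k$, we effectively write down programs for:

1. $\rho_k$ and $F_k$, using the programs for $h_0,\dots,h_{k-1}$;
2. the strategy $\Sigma_k$ of Proposition 7;
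3. the system $\mathcal A_k^*$ and the run given by Lemma 6;
4. the map $h_k$ obtained from that run.

This only manipulates programs and requires no totality assumption. By Lemma 6, each $\mathcal A_k^*$ is a total standard system, for every $p$ and $Z$. There is therefore a total computable function $f$ such that $\Phi_{f(p)}^{Z_k}(k,\cdot)$ describes $\mathcal A_k^*$ for all $k$ and $Z$.

By the recursion theorem, fix $p$ such that $\Phi_p$ and $\Phi_{f(p)}$ agree on all oracles. Then $\mathcal A_k=\mathcal A_k^*$ is a total standard system for all $k$ and $Z$.

Now use induction on $k$. Suppose $h_0,\dots,h_{k-1}$ are total and preserve $\prec$. They are $Z_k$-computable. So $\rho_k$ is total, $Z_k$-computable and monotone, and $F_k$ is $Z_{k+1}$-computable. Hence $\Sigma_k$ is a $c$-strategy. Lemma 6 supplies a run of it, and $h_k$ is total and satisfies Proposition 7.

### The branches

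Since $0\prec h_k(0)$ for every $k$, the sequence
$$g_{j,j}(0)\prec g_{j,j+1}(0)\prec g_{j,j+2}(0)\prec\cdots\tag{9}$$
is an infinite chain in $\mathcal A_j$. So every $\mathcal A_j$ has a branch $P_j$, and all of Proposition 7 applies for every $k$. Parts (ii) and (iv) give
$$P_k=g_{j,k}^{-1}(P_j),\qquad g_{j,k}(P_k)\text{ is cofinal in }P_j,\tag{10}$$
$$(Z\oplus P_0)^{(k)}\le_TZ_k\oplus P_k\quad\text{uniformly in }k.\tag{11}$$

### The operator

Let $T_i$ be the set of $i$-true nodes of $\mathcal A_0$, and define
$$J(Z)^{[0]}=Z,\qquad J(Z)^{[i]}=\omega\setminus T_i\quad(i\ge1).$$
The system $\mathcal A_0$ is computed from $Z$ by a fixed program, and $\omega\setminus T_{i+1}$ is uniformly c.e. in $Z\oplus T_i$. So $J$ is an ω-REA operator. By Lemma 4(b),
$$J(Z)\equiv_TZ\oplus P_0.$$

**Part 1.** Suppose $P_0\le_aZ$. Then $P_0=W_{e_k}^{Z_{j_k}}$ for some $k$. By (10), $F_k=P_k$, contradicting Proposition 7(iii).

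**Part 2.** Let $X\le_aJ(Z)$. By (11), there is a $k$ with
$$X=\Phi_{e_k}^{Z_{j_k}\oplus P_{j_k}}.$$
By (10), $X=\bigcup_{x\in P_k}\rho_k(x)$. Proposition 7(v) gives $X\le_TZ_{k+1}$ or $P_{k+1}\le_aX\oplus Z_k$. In the first case $X\le_aZ$. In the second, (11) gives
$$J(Z)\le_TZ_{k+1}\oplus P_{k+1}\le_aX\oplus Z.$$

**Part 3.** The chains (9), and hence the branches $P_j$, are uniformly computable from $Z^{(\omega)}$. By (11), $J(Z)^{(\omega)}\le_TZ^{(\omega)}$. The converse holds because $Z\le_TJ(Z)$. ∎
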